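\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{fact}

\title{The Log-Rank Conjecture for Matrices with Non-Abelian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-rank conjecture asserts that the deterministic communication complexity of a Boolean matrix is polylogarithmic in its rank. We prove it for every matrix whose rows are permuted transitively by a group of symmetries without abelian composition factors. We also prove it for all matrices $f(xy)$ over the symmetric group, and for all matrices with a primitive, non-affine group of symmetries.

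To prove these results, we show that a finite subgroup of $\GL_r(\CC)$ without abelian composition factors is the image of a product of small sets under a map of degree $O(\log^3 r)$. Such a map turns every column of the matrix into a Boolean function of low degree, which can be evaluated by a shallow decision tree.

For an arbitrary group of symmetries, the only additional cost is that of naming an orbit and one element of each abelian composition factor. The general conjecture remains open, and so does its abelian case.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Mehlhorn and Schmidt~\cite{MS} observed that the deterministic communication complexity $D(M)$ of a Boolean matrix $M$ of real rank $r$ is at least $\log r$. The log-rank conjecture of Lov\'asz and Saks~\cite{LovaszSaks} states that, conversely, $D(M) = O(\log^c r)$ for some constant $c$. G\"o\"os, Pitassi and Watson~\cite{GPW} showed that $c$ must be at least~$2$. The best general upper bound that we know of is $O(\sqrt r)$, due to Sudakov and Tomon~\cite{ST}, who improved on Lovett~\cite{Lovett}.

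Does the conjecture become easier if the matrix is highly symmetric? The basic examples are the \emph{group matrices} $M(x,y) = f(xy)$, where $f$ is a Boolean function on a finite group. Over $\FF_2^n$ these are the XOR functions, for which the conjecture is open despite much work~\cite{TWXZ,HHL}. Non-abelian groups have been part of the story from early on. Raz and Spieker~\cite{RS} obtained a super-constant gap between $D(M)$ and $\log r$ from a group matrix over the symmetric group, taking $f$ to be the indicator of the $n$-cycles.

We prove the conjecture for all group matrices over the symmetric group. Throughout the paper we assume that $r \geq 2$, logarithms are to base~$2$, and all implied constants are absolute.

\begin{theorem} \label{thm:intro-sn}
For every $f\colon S_n \to \bits$, if the matrix $M(x,y) = f(xy)$ has rank $r$ then $D(M) = O(\log^4 r)$.
\end{theorem}

The reason behind this theorem has little to do with permutations. Call a permutation of the rows of $M$ a \emph{symmetry} if it preserves the column space. This holds, for example, if it can be undone by permuting the columns. For a finite group $G$, let $a(G)$ be the product of the orders of the abelian composition factors of $G$.

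\begin{restatable}{theorem}{mainthm} \label{thm:main}
Let $M$ be a Boolean matrix of rank $r$, and let $G$ be a finite group which acts on the rows of $M$ by symmetries, with $k$ orbits. Then
\[
 D(M) \leq \log k + \log a(G) + O(\log^{11} r).
\]
In particular, if $G$ is transitive and has no abelian composition factors then $D(M) = O(\log^{11} r)$.
\end{restatable}

The theorem covers the group matrices over arbitrary direct products, wreath products and other extensions of non-abelian simple groups, with a bound that does not depend on the group.

Earlier cases of the conjecture mostly concern matrices given by a particular kind of formula. They include pattern matrices~\cite{Sherstov}, XOR functions of constant degree over $\FF_2$~\cite{TWXZ}, AND functions on $n$ bits up to a factor of $\log n$~\cite{KLMY}, and permutation-invariant functions of two bit strings~\cite{GHYY}. Lee and Zhang~\cite{LZ} studied communication problems with general group symmetry, with the aim of proving lower bounds. In query complexity, Dafni, Filmus, Lifshitz, Lindzey and Vinyals~\cite{DFLLV} bounded decision tree depth in terms of degree on product domains and on $S_n$. As far as we know, the log-rank conjecture had not been established for the class in Theorem~\ref{thm:intro-sn}, nor for the one in Theorem~\ref{thm:main}.

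\paragraph{Primitive groups and graph coloring}
A primitive permutation group is \emph{affine} if it has a nontrivial abelian normal subgroup. This can happen only if its degree is a prime power. Theorem~\ref{thm:main} settles the conjecture for all other primitive groups, whatever their composition factors.

\begin{restatable}{corollary}{primcor} \label{cor:primitive}
If a Boolean matrix $M$ of rank $r$ has a primitive, non-affine group of symmetries, then $D(M) = O(\log^{11} r)$.
\end{restatable}

The log-rank conjecture also has a well-known form for graphs, which bounds the chromatic number by a quasi-polynomial in the rank of the adjacency matrix. We obtain such a bound for the corresponding vertex-transitive graphs.

\begin{restatable}{corollary}{chromcor} \label{cor:chromatic}
If a finite group $G$ acts vertex-transitively on a graph whose adjacency matrix has rank $r$, then the chromatic number of the graph is at most $a(G) \cdot 2^{O(\log^{11} r)}$.
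\end{restatable}

\paragraph{Parametrizing a group}
Our protocols come from a statement about finite linear groups. A map on a product $\Omega_1 \times \cdots \times \Omega_L$ of finite sets has \emph{degree at most $d$} if it is a sum of maps, each depending on at most $d$ coordinates.

\begin{restatable}{theorem}{paramthm} \label{thm:param}
Let $G \leq \GL_r(\CC)$ be finite. There are sets $\Omega_1,\ldots,\Omega_L$ of size $2^{O(\log^2 r)}$, where $L = O(\log r \cdot \log |G|)$, and $a(G)$ maps
\[
 \varphi_\alpha\colon \Omega_1 \times \cdots \times \Omega_L \to G
\]
of degree $O(\log^3 r)$ whose images together cover $G$.
\end{restatable}

It is essential that \emph{every} point of the product is mapped into $G$. This is what turns each column of $M$ into a total Boolean function of low degree. Bob can then evaluate this function by asking Alice for a few coordinates of a point which represents her row.

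\paragraph{Limits of the result}
We do not prove the log-rank conjecture in full. Removing the term $\log k$ from Theorem~\ref{thm:main} would do so, as one sees by taking $G$ to be trivial. Removing the term $\log a(G)$ would prove the conjecture for XOR functions. We have not optimized the exponent~$11$, but it cannot be lowered below~$2$. Indeed, in the matrices of~\cite{GPW} Alice holds $n$ pointers into tables of length $m$ held by Bob, and so $A_m^n$ acts transitively on the rows by symmetries.

\paragraph{Paper organization}
Section~\ref{sec:setup} fixes the definitions and lists the results that we quote. Section~\ref{sec:protocols} converts parametrizations into protocols. We treat the symmetric group in Section~\ref{sec:sn}. For general groups we need a bound on the number of non-abelian chief factors, which we prove in Section~\ref{sec:chief} and use in Section~\ref{sec:general}. The corollaries appear in Section~\ref{sec:applications}, and open questions in Section~\ref{sec:open}.

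\paragraph{Guide to the reader}
Sections~\ref{sec:protocols} and~\ref{sec:sn} give a complete proof of Theorem~\ref{thm:intro-sn}, using only the basic representation theory of $S_n$. The general case relies on the classification of finite simple groups. The arguments in Sections~\ref{sec:protocols} and~\ref{sec:chief} are adapted from known ones. The central construction is in Section~\ref{sec:general}.

\section{Basic setup} \label{sec:setup}

We illustrate the definitions with two examples, the symmetric group and XOR functions.

\subsection{Symmetries} \label{sec:setup-symmetries}

Let $M \in \bits^{X \times Y}$ have rank $r$. Alice holds a row $x \in X$ and Bob holds a column $y \in Y$. Let $V \subseteq \CC^X$ be the span of the columns, so that $\dim V = r$.

A group $G$ acting on $X$ also acts on $\CC^X$, by $(gu)(x) = u(g^{-1}x)$. It acts \emph{by symmetries} if $V$ is invariant. In that case we get a representation $\rho\colon G \to \GL(V)$.

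The operators $\rho(g)$ map Boolean vectors to Boolean vectors. A vector in $V$ is determined by $r$ suitable coordinates, so $V$ contains at most $2^r$ Boolean vectors. Since $V$ has a basis of Boolean vectors,
\begin{equation} \label{eq:order}
 |\rho(G)| \leq 2^{r^2}.
\end{equation}

\subparagraph{Symmetric group} In a group matrix $f(xy)$, replacing $x$ by $xg$ has the same effect as replacing $y$ by $gy$. So the group acts transitively on the rows by symmetries. For $S_n$ with $n \geq 5$ we have $k = 1$ and $a(S_n) = 2$.

\subparagraph{XOR functions} For $G = \FF_2^n$ we again have $k = 1$, but $a(G) = 2^n$. Here Theorem~\ref{thm:main} is no better than the protocol in which Alice sends her input.

\subsection{Degree} \label{sec:setup-degree}

Let $\Omega = \Omega_1 \times \cdots \times \Omega_L$. The definition of degree given in the introduction applies to maps from $\Omega$ to any vector space. We use three immediate properties:
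\begin{enumerate}[(a)]
\item Composing with a linear map does not increase the degree. In particular, the degree of a matrix-valued map does not depend on the basis.
\item The degree of a product of matrix-valued maps is at most the sum of their degrees. The same holds for tensor products.
\item The degree of a block-diagonal map is the maximum degree of a block.
\end{enumerate}

\subparagraph{Symmetric group} Let $E \leq S_n$ be a direct product of copies of $A_5$, acting on disjoint sets of five points. We call such a subgroup a \emph{layer}. View $E$ as a product domain with one coordinate per copy. The map sending an element of $E$ to its permutation matrix has degree at most~$1$, by~(c).

\subsection{Facts about finite groups} \label{sec:setup-groups}

\paragraph{Chief factors}
A \emph{chief series} of a finite group $G$ is a maximal chain $G = G_0 > \cdots > G_s = 1$ of normal subgroups of $G$. Each \emph{chief factor} $G_{j-1}/G_j$ is either abelian or a direct power of a non-abelian simple group. In the second case it is \emph{perfect}, that is, equal to its own commutator subgroup. The orders of the abelian chief factors multiply to $a(G)$.

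We write $\nu(G)$ for the number of non-abelian chief factors. This number does not depend on the series, and is at most the number of non-abelian composition factors. Any chain of normal subgroups of $G$ can be refined to a chief series, and so has at most $\nu(G)$ nontrivial perfect factors.

\paragraph{Quoted results}
We use Clifford's theorem and the standard properties of the generalized Fitting subgroup; see~\cite{Aschbacher}. We also use the facts that a non-abelian finite simple group has even order (the Feit--Thompson theorem) and a solvable outer automorphism group (Schreier's conjecture, a consequence of the classification). Finally, we need two quantitative results.

\begin{fact}[Glasby, Praeger, Rosa and Verret~\cite{GPRV}] \label{fact:length}
A primitive permutation group of degree $m \geq 2$ has at most $\frac{8}{3} \log m$ composition factors.
\end{fact}

\begin{fact}[Landazuri and Seitz~\cite{LandazuriSeitz}, with the classification] \label{fact:lie}
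If a non-abelian finite simple group $T$ embeds in $\PGL_n(\CC)$ and is not an alternating group, then $\log |T| = O(\log^2 n)$.
\end{fact}

To read Fact~\ref{fact:lie} off~\cite{LandazuriSeitz}, note that a group of Lie type of rank $\ell$ over $\FF_q$ has order $q^{O(\ell^2)}$, while the bounds there give $n \geq q^{\Omega(\ell)}$. Only finitely many other groups remain.

\section{From parametrizations to protocols} \label{sec:protocols}

We first bound decision tree depth in terms of degree, with no dependence on the alphabet sizes. The proof is the maximal monomial argument of Midrij\=anis~\cite{Midrijanis}. To count its rounds we embed a Boolean cube in the product domain, as in~\cite{DFLLV}. We then apply the following bound of Nisan and Szegedy~\cite{NS}: if $g\colon \bits^b \to \bits$ has degree at most $d$ and $g(e_j) \neq g(0)$ for all unit vectors $e_j$, then $b \leq 2d^2$.

\begin{lemma} \label{lem:tree}
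If $h\colon \Omega_1 \times \cdots \times \Omega_L \to \bits$ has degree at most $d$, then $h(z)$ can be computed by adaptively querying at most $2d^3$ coordinates of $z$.
\end{lemma}
\begin{proof}
Fix $o_i \in \Omega_i$ for each $i$. A \emph{monomial} is a product of indicators $\prod_{i \in S} [z_i = a_i]$ in which $a_i \neq o_i$ for all $i \in S$. The monomials form a basis for the functions on the product, and those with $|S| \leq d$ span the functions of degree at most $d$.

Suppose that $h$ is not constant, and choose a monomial in its expansion with $|S|$ as large as possible. Fix the coordinates outside $S$ arbitrarily, and take the alternating sum of $h$ over the box $\prod_{i \in S} \{o_i,a_i\}$. A monomial can contribute to this sum only if it contains the factor $[z_i = a_i]$ for every $i \in S$. By maximality, only the chosen monomial contributes, and so the sum is nonzero. Hence $h$ remains nonconstant however the coordinates outside $S$ are fixed.

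The algorithm queries the coordinates in $S$, substitutes the answers, and repeats until the function is constant. Suppose that on input $z$ it queries the sets $S_1,\ldots,S_b$. These sets are disjoint and have size at most $d$. By the previous paragraph, for each $j$ there is a point $z^j$ which agrees with $z$ outside $S_j$ and satisfies $h(z^j) \neq h(z)$.

For $v \in \bits^b$, let $z(v)$ agree with $z^j$ on $S_j$ whenever $v_j = 1$, and with $z$ everywhere else. Each coordinate of $z(v)$ depends on at most one bit of $v$, so $g(v) = h(z(v))$ has degree at most $d$. The Nisan--Szegedy bound gives $b \leq 2d^2$.
\end{proof}

\begin{lemma} \label{lem:protocol}
Let $G$ act on the rows of $M$ by symmetries, with $k$ orbits. Suppose that $\rho(G)$ is covered by the images of $A$ maps $\varphi_\alpha\colon \Omega_1 \times \cdots \times \Omega_L \to \rho(G)$ of degree at most $d$, where $d \geq 1$ and $|\Omega_i| \leq w$ for all $i$. Then
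\[
 D(M) \leq \log k + \log A + O\bigl(d^3 \log (Lw+2)\bigr).
\]
\end{lemma}
\begin{proof}
The players agree in advance on a representative of each orbit. Alice writes her row as $x = g^{-1}x_0$, where $x_0$ is a representative, and finds $\alpha$ and $z$ such that $\varphi_\alpha(z) = \rho(g)$. She sends $x_0$ and $\alpha$.

Let $u \in V$ be Bob's column. He forms the function
\[
 h(z') = \bigl(\varphi_\alpha(z')\, u\bigr)(x_0).
\]
It is linear in $\varphi_\alpha(z')$, so it has degree at most $d$. It is Boolean at every $z'$, because $\varphi_\alpha(z') \in \rho(G)$ only permutes the entries of $u$. Finally, $h(z) = u(g^{-1}x_0) = M(x,y)$.

Bob runs the algorithm of Lemma~\ref{lem:tree} on $h$. For each query he sends an index $i$, and Alice replies with $z_i$. At the end he announces the value.
\end{proof}

\section{The symmetric group} \label{sec:sn}

In this section we prove the following theorem, whose case $k = 1$ contains Theorem~\ref{thm:intro-sn}.

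\begin{restatable}{theorem}{snthm} \label{thm:sn}
If $S_n$ acts by symmetries on the rows of a Boolean matrix $M$ of rank $r$, with $k$ orbits, then $D(M) \leq \log k + O(\log^4 r)$.
\end{restatable}

\subsection{Routing}

We begin with the network of Bene\v{s}~\cite{Benes}. We include the usual proof, in a form valid for every $n$. For subsets $B_1,\ldots,B_t$ of a group, $B_1 \cdots B_t$ denotes the set of all products $b_1 \cdots b_t$ with $b_j \in B_j$.

\begin{lemma} \label{lem:benes}
We can write $S_n = B_1 \cdots B_t$, where $t \leq 2\lceil \log n \rceil$ and each $B_j$ is a subgroup generated by disjoint transpositions.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n = 1$ being trivial. Let $B$ be generated by $(1\;2),(3\;4),\ldots$, and let $H$ be the stabilizer of the set of odd points. The group $H$ is a product of two symmetric groups on disjoint sets of size at most $\lceil n/2 \rceil$, and these can be factored in parallel. So it suffices to show that $S_n = BHB$.

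Given $\pi \in S_n$, draw the edges $\{2i-1,2i\}$ and $\{\pi^{-1}(2i-1),\pi^{-1}(2i)\}$ for all $i \leq n/2$. The resulting multigraph is a union of two matchings. It consists of even cycles and, if $n$ is odd, of one path from $n$ to $\pi^{-1}(n)$, which must have an odd number of vertices. Color the vertices properly with red and blue, making the ends of the path red.

Let $R$ be the set of red points. Both $R$ and $\pi(R)$ contain exactly one point of each pair $\{2i-1,2i\}$, and both contain $n$ if $n$ is odd. So there are $b,b' \in B$ which map $R$ and $\pi(R)$, respectively, onto the odd points. Then $b' \pi b^{-1} \in H$.
\end{proof}

The sign of the routed permutation is the parity of all the switches, which has high degree. We therefore need a network which stays inside $A_n$. Recall the definition of a layer from Section~\ref{sec:setup-degree}.

\begin{lemma} \label{lem:layers}
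For $n \geq 5$, the group $A_n$ is a product of at most $10\lceil \log n \rceil$ layers.
\end{lemma}
\begin{proof}
Take $B_1,\ldots,B_t$ from Lemma~\ref{lem:benes}, discard the trivial ones, and fix a transposition $\tau_j \in B_j$ for each $j$. Let $\pi = b_1 \cdots b_t$ be even, and let $\epsilon_j \in \bits$ be the parity of $b_1 \cdots b_j$, so that $\epsilon_0 = \epsilon_t = 0$. The element $c_j = \tau_j^{\epsilon_{j-1}} b_j \tau_j^{\epsilon_j}$ lies in $B_j \cap A_n$, and
\[
 \pi = c_1 (\tau_1\tau_2)^{\epsilon_1} c_2 (\tau_2\tau_3)^{\epsilon_2} \cdots (\tau_{t-1}\tau_t)^{\epsilon_{t-1}} c_t.
\]
Each $\tau_j\tau_{j+1}$ is even and moves at most four points, so it lies in a layer. It remains to cover each $B_j \cap A_n$ by a product of four layers.

Let $\sigma_1,\ldots,\sigma_m$ be the transpositions generating $B_j$, where $m \leq n/2$. The abelian group $B_j \cap A_n$ is generated by the elements $\sigma_i\sigma_{i+1}$. Split these into four classes according to $i \bmod 4$. The elements of a class have disjoint supports of size four, and there are at most $\lceil (m-1)/4 \rceil \leq n/5$ of them. So their supports extend to disjoint sets of size five, and the subgroup which they generate lies in a layer.
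\end{proof}

\subsection{The protocol}

We use standard facts about the irreducible representations $S^\lambda$ of $S_n$, which can be found in~\cite{Sagan}.

\snthm*

\begin{proof}
Alice can always send an orbit representative and a permutation, at a cost of $\log k + O(n \log n + 1)$ bits. So we may assume that $n \geq 5$.

Consider an irreducible constituent of $V$. Transposing its partition changes neither its dimension nor its restriction to $A_n$. So over $A_n$ it is isomorphic to some $S^\lambda$ whose first row is at least as long as its first column, which forces $\lambda_1 \geq \sqrt n$. Let $e = n - \lambda_1$.

We claim that $\dim S^\lambda \geq \binom{\lambda_1}{j}$ for every $j \leq \min(e,\lambda_1)$. Choose a subdiagram consisting of the first row and $j$ further cells. Write $1,\ldots,j$ at the start of the first row. Any $j$ of the numbers $j+1,\ldots,j+\lambda_1$ can then be placed in the lower cells, and the rest in the first row, so as to form a standard tableau. Each of these tableaux extends to a standard tableau of shape $\lambda$, which proves the claim.

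Let $j_0 = \lfloor n^{1/4} \rfloor$. If $e \geq 1$, then taking $j = \min(e,j_0)$ gives $r \geq (\lambda_1/j)^j \geq n^{j/4}$. Therefore
\[
 \min(e,j_0) \cdot \log n \leq 4 \log r.
\]
If $e \geq j_0$ for some constituent, then $n \log n = O(\log^4 r)$, and the trivial protocol suffices. If $e = 0$ for all constituents, then $A_n$ acts trivially on $V$. In that case the rows in each $A_n$-orbit are identical, and Alice just names her orbit, of which there are at most $2k$.

In the remaining case, $\log n \leq 4\log r$, and every constituent satisfies $e \log n \leq 4 \log r$. Write $A_n = E_1 \cdots E_t$ as in Lemma~\ref{lem:layers}. View $E_1 \times \cdots \times E_t$ as a product of at most $nt$ sets of size $60$, and let $\pi(z) \in A_n$ be the product of the $t$ components of $z$. The permutation matrix of $\pi(z)$ has degree at most $t = O(\log n)$. By Young's rule, $S^\lambda$ is a summand of the permutation module on $e$-tuples of distinct points, and so of $(\CC^n)^{\otimes e}$. Hence the action of $\pi(z)$ on each constituent has degree at most $et = O(\log r)$.

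Thus $z \mapsto \rho(\pi(z))$ is a map onto $\rho(A_n)$ of degree $O(\log r)$. Lemma~\ref{lem:protocol}, applied to $A_n$, gives
\[
 D(M) \leq \log (2k) + O(\log^3 r \cdot \log n) \leq \log k + O(\log^4 r). \qedhere
\]
\end{proof}

\section{Counting chief factors} \label{sec:chief}

A finite subgroup of $\GL_n(\CC)$ can have $\Omega(n)$ non-abelian chief factors, as the powers of $A_5$ show. In this section we show that an irreducible subgroup has far fewer. The proof follows the usual reduction to primitive groups, and the statement may well be known to experts.

\begin{restatable}{proposition}{chiefprop} \label{pro:chief}
If $G \leq \GL_n(\CC)$ is finite and irreducible, then $\nu(G) \leq 8 \log n$.
\end{restatable}

\subsection{Perfect sections}

Let $K$ be a normal subgroup of $N$, and let $\pi$ be a homomorphism defined on $N$. We say that $\pi$ \emph{sees} $N/K$ if $\pi(N) \neq \pi(K)$. An $N$-invariant subspace sees $N/K$ if the action on that subspace does.

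The next lemma is the standard commutator argument for subdirect products. It fails for abelian quotients, and it is the reason that non-abelian factors are the easy ones.

\begin{lemma} \label{lem:lift}
Suppose that $N/K$ is perfect, and that none of $\pi_1,\ldots,\pi_m$ sees $N/K$. Then the subgroup $P = N \cap \ker \pi_1 \cap \cdots \cap \ker \pi_m$ satisfies $PK = N$.
\end{lemma}
\begin{proof}
Since $\pi_i(N) = \pi_i(K)$, the normal subgroup $N \cap \ker \pi_i$ maps onto $N/K$. Suppose that two normal subgroups $P',P''$ of $N$ map onto $N/K$. Then $[P',P'']$ maps onto the commutator subgroup of $N/K$, which is all of $N/K$. Since $[P',P''] \leq P' \cap P''$, the intersection also maps onto $N/K$. The lemma follows by induction on $m$.
\end{proof}

\subsection{Imprimitive groups}

An irreducible group $G \leq \GL(V)$ is \emph{imprimitive} if it permutes the summands of a decomposition $V = V_1 \oplus \cdots \oplus V_m$ into $m \geq 2$ nonzero subspaces, and \emph{primitive} otherwise. By irreducibility, the action on the summands is transitive.

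\begin{lemma} \label{lem:imprimitive}
Given such a decomposition, let $\overline G \leq S_m$ be the group induced on the summands, and let $H \leq \GL(V_1)$ be the group induced by the stabilizer of $V_1$. Then $\nu(G) \leq \nu(\overline G) + \nu(H)$.
\end{lemma}
\begin{proof}
Let $B$ be the kernel of $G \to \overline G$, and let $\pi_i$ be the action of $B$ on $V_i$. Choose a chief series of $G$ through $B$. It has $\nu(\overline G)$ non-abelian factors above $B$.

Let $N/K$ be a non-abelian factor below $B$. Suppose that $\pi_1$ does not see it. Since $N$ and $K$ are normal and $G$ is transitive on the summands, no $\pi_i$ sees it. The kernels of the $\pi_i$ intersect trivially, so Lemma~\ref{lem:lift} gives $K = N$, a contradiction. Hence $\pi_1(N)/\pi_1(K)$ is a nontrivial perfect group.

The images under $\pi_1$ of the terms below $B$ form a chain of normal subgroups of $H$. So there are at most $\nu(H)$ non-abelian factors below $B$.
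\end{proof}

\subsection{Primitive groups}

For primitive groups we can count all non-abelian composition factors. The structure that we use is classical; see for example~\cite{Suprunenko}.

\begin{lemma} \label{lem:primitive}
A finite primitive group $G \leq \GL_n(\CC)$ has at most $8 \log n$ non-abelian composition factors. Each of them either has order at most $2^{4\log^2 n}$, or embeds in $\PGL_{n'}(\CC)$ for some $n' \leq n$.
\end{lemma}
\begin{proof}
By Clifford's theorem, the restriction of $\CC^n$ to a normal subgroup of $G$ is a sum of isomorphic irreducible representations. In particular, every abelian normal subgroup lies in the group $Z$ of scalar matrices in $G$.

Let $F$ be the Fitting subgroup of $G$, let $E$ be the product of its components, and let $C = C_G(F)$. Recall that $[E,F] = 1$ and $C_G(EF) \leq EF$. We consider $G/C$ and $C$ in turn.

\smallskip

We first show that $|F/Z| \leq n^2$. Suppose that $F$ has nilpotency class $c \geq 3$. The term $\gamma_{c-1}(F)$ of its lower central series is then abelian, since $2(c-1) > c$. It is therefore scalar, and so $\gamma_c(F) = 1$, a contradiction. Hence $[F,F] \leq Z(F) = Z$. It follows that every $g \in F \setminus Z$ is conjugate to $\zeta g$ for some scalar $\zeta \neq 1$, and so $\tr g = 0$. We may take $G$ to be unitary. Representatives of distinct cosets of $Z$ in $F$ are then orthogonal under the trace inner product, so there are at most $n^2$ of them.

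Let $W_1,\ldots,W_q$ be the factors between $Z$ and $F$ in a chief series of $G$ through these two subgroups. Each $W_i$ is elementary abelian, and $G$ induces an irreducible group $H_i \leq \GL(W_i)$ on it. The group $G/C$ acts faithfully on $F$. Its subgroup acting trivially on all $W_i$ also acts trivially on $Z$. This subgroup thus acts trivially on all factors of a normal series of $F$, and so is nilpotent. The quotient by it is a subdirect product of the $H_i$. Hence the non-abelian composition factors of $G/C$ occur, with multiplicity, among those of $H_1,\ldots,H_q$.

The affine group $W_i \rtimes H_i$ is primitive on $W_i$. By Fact~\ref{fact:length}, the number of these composition factors is at most
\[
 \tfrac{8}{3} \sum_i \log |W_i| \leq \tfrac{16}{3} \log n.
\]
Each has order at most $|\GL(W_i)| \leq |W_i|^{\log |W_i|} \leq 2^{4\log^2 n}$.

\smallskip

We turn to $C$. The group $E$ is a central product of quasisimple groups $Q_1,\ldots,Q_t$, with simple quotients $T_i = Q_i/Z(Q_i)$. An irreducible $E$-submodule of $\CC^n$ is faithful, since all such submodules are isomorphic. It is therefore a tensor product of nontrivial irreducible modules of the $Q_i$, each of dimension at least~$2$. This shows that $t \leq \log n$, and that each $T_i$ embeds in $\PGL_{n'}(\CC)$ for some $n' \leq n$.

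The kernel of the action of $C$ on $E$ is $C_G(EF) = Z(EF)$, which is abelian. Since $E$ is perfect, $\Aut(E)$ embeds in the automorphism group of $E/Z(E) = T_1 \times \cdots \times T_t$. The image of $C$ contains the inner automorphisms, because $E \leq C$. By Schreier's conjecture, the non-abelian composition factors of $C$ are $T_1,\ldots,T_t$ together with those of a subgroup of $S_t$. The latter have order at most $t! \leq 2^{\log^2 n}$. There are at most $t$ of them, since each has even order and $2^{t+1}$ does not divide $t!$.

In total there are at most $(\frac{16}{3} + 2) \log n \leq 8 \log n$ non-abelian composition factors.
\end{proof}

\chiefprop*

\begin{proof}
We use induction on $n$. If $G$ is primitive, Lemma~\ref{lem:primitive} applies. Otherwise, choose a decomposition as in Lemma~\ref{lem:imprimitive} with $m \geq 2$ as small as possible. Then $\overline G$ is a primitive permutation group. The group $H$ is irreducible, since the translates of a proper nonzero $H$-invariant subspace of $V_1$ would span a proper $G$-invariant subspace. By Lemma~\ref{lem:imprimitive}, Fact~\ref{fact:length} and induction,
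\[
 \nu(G) \leq \tfrac{8}{3} \log m + 8 \log (n/m) \leq 8 \log n. \qedhere
\]
\end{proof}

\section{Arbitrary groups} \label{sec:general}

We parametrize a general group one chief factor at a time. A non-abelian chief factor is first written as a short product of subgroups, each a direct product of small simple groups. These subgroups must then be lifted back to matrices. The extension need not split, and arbitrary lifts would have uncontrolled degree. Lemma~\ref{lem:lift} supplies lifts which act trivially on every constituent that does not see them, and Proposition~\ref{pro:chief} shows that each constituent sees very few.

\subsection{Simple groups}

The first step of the following proof is a weak form of a theorem of Feit and Tits~\cite{FT}.

\begin{lemma} \label{lem:simple}
Let $T$ be a non-abelian composition factor of a finite group $G \leq \GL_r(\CC)$. Then $T = E_1 \cdots E_t$, where $t = O(\log r)$ and each subgroup $E_h$ is a direct product of non-abelian simple groups of order $2^{O(\log^2 r)}$.
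\end{lemma}
\begin{proof}
We claim that either $|T| \leq 2^{4\log^2 r}$, or $T$ embeds in $\PGL_{r'}(\CC)$ for some $r' \leq r$. We prove this by induction on $r$, distinguishing three cases.
\begin{itemize}
\item Suppose that $G$ preserves a nontrivial decomposition $V' \oplus V''$. Then $T$ is a composition factor of the group induced on $V'$, or of the kernel of that action, which is faithful on $V''$. Induction applies to both.
\item Suppose that $G$ is imprimitive, with $m$ summands. Then $T$ is a composition factor of a subgroup of $S_m$, or of the subgroup fixing every summand. The first embeds in $\GL_{m-1}(\CC)$, so induction applies. The second is covered by the previous case.
\item If $G$ is primitive, the claim is part of Lemma~\ref{lem:primitive}.
\end{itemize}

By Fact~\ref{fact:lie}, we can take $t = 1$ and $E_1 = T$ unless $T$ is an alternating group $A_n$ which embeds in $\PGL_{r'}(\CC)$. In that case, conjugation of matrices gives a nontrivial linear representation of $A_n$ of dimension at most $r^2$. Every such representation has dimension at least $n-2$, so $\log n = O(\log r)$, and Lemma~\ref{lem:layers} applies.
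\end{proof}

\subsection{Direct products}

\begin{lemma} \label{lem:product}
Let $K$ be a normal subgroup of a finite group $N \leq \GL_r(\CC)$, and suppose that $N/K = T_1 \times \cdots \times T_m$, where the $T_i$ are non-abelian simple groups. There is a map $\psi\colon T_1 \times \cdots \times T_m \to N$ of degree at most $8 \log r$ such that $\psi(z)$ lies in the coset $z$ for every $z$.
\end{lemma}
\begin{proof}
Let $N_i$ be the preimage of $T_i$ in $N$. Decompose $\CC^r$ into irreducible $N$-modules. For a summand $W$, let $\pi_W$ be the action on $W$, and let $I_W$ be the set of indices $i$ such that $W$ sees $N_i/K$.

The group $\pi_W(N)/\pi_W(K)$ is a quotient of $T_1 \times \cdots \times T_m$. Every normal subgroup of this product is a product of some of the $T_i$, so the quotient is isomorphic to $\prod_{i \in I_W} T_i$. Proposition~\ref{pro:chief} gives
\[
 |I_W| \leq \nu(\pi_W(N)) \leq 8 \log r.
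\]

By Lemma~\ref{lem:lift}, there is a subgroup $P_i \leq N_i$ which satisfies $P_iK = N_i$ and acts trivially on every summand $W$ with $i \notin I_W$. For each $z_i \in T_i$, choose a representative $\psi_i(z_i) \in P_i$ of the coset $z_i$, and let
\[
 \psi(z) = \psi_1(z_1) \cdots \psi_m(z_m).
\]
This element lies in the coset $z$. Its action on $W$ depends only on the coordinates in $I_W$, so $\psi$ has degree at most $8 \log r$.
\end{proof}

\subsection{Main theorem}

\paramthm*

\begin{proof}
Fix a chief series $G = G_0 > \cdots > G_s = 1$, and a decomposition of $\CC^r$ into irreducible $G$-modules, which we call \emph{constituents}. The images of the $G_j$ under the action on a constituent form a chain of normal subgroups of an irreducible group. Each non-abelian chief factor seen by the constituent gives a nontrivial perfect factor of this chain. By Proposition~\ref{pro:chief}, every constituent sees at most $8\log r$ non-abelian chief factors.

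Suppose that $G_{j-1}/G_j$ is non-abelian, say isomorphic to $T^u$ with $T$ simple. By Lemma~\ref{lem:lift}, there is a subgroup $P_j \leq G_{j-1}$ which maps onto $T^u$ and acts trivially on every constituent that does not see $G_{j-1}/G_j$. Write $T = E_1 \cdots E_t$ as in Lemma~\ref{lem:simple}, so that
\[
 T^u = E_1^u \cdots E_t^u.
\]
Each $E_h^u$ is a direct product of at most $\log |T^u|$ non-abelian simple groups of order $2^{O(\log^2 r)}$. Apply Lemma~\ref{lem:product} to the preimage of $E_h^u$ in $P_j$, with $K = P_j \cap G_j$, to obtain a map $\psi_{j,h}$. Give these $t$ maps disjoint sets of coordinates, and let
\[
 \theta_j = \psi_{j,1} \cdots \psi_{j,t}.
\]
The map $\theta_j$ takes values in $P_j$, its image meets every coset of $G_j$ in $G_{j-1}$, and its degree is at most $8t \log r = O(\log^2 r)$.

If $G_{j-1}/G_j$ is abelian, fix a set $U_j$ of coset representatives for $G_j$ in $G_{j-1}$. Let $\alpha$ range over all ways of choosing one element $\alpha_j$ from each $U_j$. There are $a(G)$ such choices. Given $\alpha$, let $\theta_j$ be the constant map $\alpha_j$ for each abelian factor, and let
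\[
 \varphi_\alpha = \theta_1 \theta_2 \cdots \theta_s,
\]
where distinct factors again use disjoint sets of coordinates. The total number of coordinates is at most $O(\log r) \sum_j \log |G_{j-1}/G_j| = O(\log r \cdot \log |G|)$.

Every value of $\varphi_\alpha$ lies in $G$. Conversely, let $g \in G$. We can choose a value $g_1$ of the first factor such that $g_1^{-1}g \in G_1$, then a value $g_2$ of the second factor such that $g_2^{-1}g_1^{-1}g \in G_2$, and so on. At the end $g = g_1 \cdots g_s$. So the images of the maps $\varphi_\alpha$ cover $G$.

Finally, consider the action of $\varphi_\alpha$ on one constituent. The abelian factors are constant. The non-abelian factors not seen by the constituent act as the identity. At most $8 \log r$ factors remain, each of degree $O(\log^2 r)$. Hence $\varphi_\alpha$ has degree $O(\log^3 r)$.
\end{proof}

\mainthm*

\begin{proof}
Apply Theorem~\ref{thm:param} to $\rho(G) \leq \GL(V)$. This group is a quotient of $G$, so $a(\rho(G)) \leq a(G)$. By~\eqref{eq:order}, the number of coordinates is $L = O(r^2 \log r)$. Now apply Lemma~\ref{lem:protocol} with $d = O(\log^3 r)$ and $\log w = O(\log^2 r)$.
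\end{proof}

\paragraph{Note on abelian factors}
Theorem~\ref{thm:param} needs many maps for some abelian groups. Take a binary linear code of length $r$, dimension $\Omega(r)$ and distance $\delta r$, where $\delta > 0$ is a constant. Let $G$ consist of the matrices $\diag((-1)^{c_1},\ldots,(-1)^{c_r})$, where $c$ is a codeword. Let $\varphi$ be a map of degree $d$ into $G$, over alphabets of size at most $w$.

Run the algorithm of Lemma~\ref{lem:tree}, using in each round some diagonal entry of $\varphi$ which is still nonconstant. If there are $b$ rounds, we get $b$ disjoint modifications of the input, each of which changes at least $\delta r$ entries. Some entry is changed by at least $\delta b$ of them, so $b \leq 2d^2/\delta$. Hence $\varphi$ takes at most $w^{2d^3/\delta}$ values. If $d$ and $\log w$ are polylogarithmic in $r$, then $2^{\Omega(r)}$ maps are needed to cover $G$.

\section{Applications} \label{sec:applications}

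\primcor*

\begin{proof}
Let $N$ be a minimal normal subgroup of the group. It is non-abelian by assumption, so it is a direct product of non-abelian simple groups, and $a(N) = 1$. A nontrivial normal subgroup of a primitive group is transitive. Now apply Theorem~\ref{thm:main} to $N$.
\end{proof}

\chromcor*

\begin{proof}
Automorphisms of the graph are symmetries of its adjacency matrix $M$. Take an optimal protocol for $M$, and color each vertex $v$ by the transcript on input $(v,v)$. If $u$ and $v$ have the same color, then $(u,v)$ has that transcript as well, so $M(u,v) = M(v,v) = 0$. This is a proper coloring with at most $2^{D(M)}$ colors, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

Our last application restates the full conjecture as a question about completing a matrix to a symmetric one. Call a Boolean matrix \emph{homogeneous} if it has a transitive group of symmetries without abelian composition factors.

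\begin{proposition} \label{pro:completion}
The log-rank conjecture holds if and only if there is a constant $c$ with the following property: every Boolean matrix of rank $r$ with distinct rows and distinct columns is a submatrix of a homogeneous matrix of rank $2^{O(\log^c r)}$.
\end{proposition}
\begin{proof}
If such a constant exists, then Theorem~\ref{thm:main} gives $D(M) = O(\log^{11c} r)$.

Conversely, take a protocol for $M$ of cost $D = \log^{O(1)} r$. Suppose that Alice speaks at $L \leq 2^D$ nodes of the protocol tree. Let $M'$ be the matrix whose rows are indexed by $\{0,\ldots,4\}^L$, and whose columns are all the Boolean functions of degree at most $D$ on this set. The group $A_5^L$ acts transitively on the rows by symmetries, and the rank of $M'$ is at most $(5L+1)^D = 2^{O(D^2)}$.

Map a row of $M$ to the list of bits which Alice would send at her $L$ nodes. Map a column of $M$ to the function which runs the protocol against such a list, reading every nonzero symbol as~$1$. This function has a decision tree of depth at most $D$, so it is a column of $M'$. These two maps exhibit $M$ as a submatrix of $M'$.
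\end{proof}

\section{Open questions} \label{sec:open}

\paragraph{Abelian factors}
Does the log-rank conjecture for abelian groups imply it for every matrix with a transitive group of symmetries? Theorem~\ref{thm:main} removes the non-abelian factors when there are few abelian ones, but we do not know how to combine protocols for several large abelian factors. The note at the end of Section~\ref{sec:general} shows that parametrizing the whole group will not suffice.

\paragraph{Affine groups}
The case left out of Corollary~\ref{cor:primitive} includes the XOR functions $f(x+y)$ in which $f$ is invariant under an irreducible subgroup of $\GL_n(\FF_2)$. Is this case easier than that of general XOR functions?

\paragraph{The exponent}
The best exponent in Theorem~\ref{thm:main} lies between $2$ and $11$. In the proof of Theorem~\ref{thm:param} we lose a factor of $\log r$ three times: for the chief factors, for the routing, and for the lifts. For the symmetric group, the proof of Theorem~\ref{thm:sn} merges these losses into one. Does Theorem~\ref{thm:param} hold with degree $O(\log r)$?

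\end{document}
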